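\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Energy cascades for the Zakharov system]{Energy cascades from small data\\ for the periodic Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Zakharov system of Langmuir turbulence on the two dimensional torus, with an arbitrary fixed ion sound speed. For every $s>0$ other than $s=1$, and any $\delta,K>0$, we find a global smooth solution which starts with no sound wave and with $\|u(0)\|_{H^s}\le\delta$, and which later has $\|u(T)\|_{H^s}\ge K$. The conservation laws forbid this when $s=0$ or $s=1$.

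The resonant interactions of this system have frequency-dependent strengths, and they produce nonlinear frequency shifts which no gauge transformation removes. We compensate for the shifts with auxiliary modes of negligible amplitude. In the presence of one large mode of low frequency, the resonant dynamics then reduces to the dyadic model of hydrodynamic turbulence. A modified energy estimate, uniform in the supersonic limit, carries the cascade over to the full system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Zakharov system
\begin{equation}\label{zak}
\left\{
\begin{aligned}
&i\partial_t u+\Delta u=nu,\\
&c^{-2}\partial_t^2 n-\Delta n=\Delta|u|^2,\\
&(u,n,\partial_t n)|_{t=0}=(u_0,n_0,n_1),
\end{aligned}
\right.
\end{equation}
on $\T^2=\R^2/(2\pi\Z)^2$. It was introduced in \cite{Z} to describe Langmuir turbulence in a plasma; see also \cite{SS}. The complex function $u$ is the envelope of the electric field, the real function $n$ is the fluctuation of the ion density, and the constant $c>0$ is the ion sound speed.

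Throughout, the data are smooth and $n_0,n_1$ have mean zero. Integrals over a torus are taken with respect to normalized measure, and
\[
\|f\|_{H^s}^2:=\sum_k(1+|k|^2)^s|f_k|^2,\qquad f=\sum_k f_ke^{ik\cdot x}.
\]
Smooth solutions conserve the mass $\|u\|_{L^2}^2$ and the energy
\begin{equation}\label{energy}
\int_{\T^2}|\nabla u|^2+\frac12n^2+\frac1{2c^2}\big||\nabla|^{-1}\partial_tn\big|^2+n|u|^2\,dx .
\end{equation}
If the mass is small, the Gagliardo--Nirenberg inequality shows that these quantities control $(u,n,\partial_tn)$ in $H^1\times L^2\times H^{-1}$. The solution is then global and smooth; we recall the argument in Section \ref{appendix}.

The conservation laws bound the energy, but they do not say at which frequencies it resides. Following Bourgain \cite{B}, one asks whether the nonlinearity can move it across many scales, and one measures such motion by the Sobolev norms which are not controlled. Our main result is that this happens for arbitrarily small solutions of \eqref{zak}.

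\begin{theorem}\label{main}
Let $c>0$, let $s>0$ with $s\ne1$, and let $\delta,K>0$. There are a trigonometric polynomial $u_0$ and a time $T>0$ such that the solution of \eqref{zak} with data $(u_0,0,0)$ is global and smooth, and
\[
\|u_0\|_{H^s}\le\delta,\qquad \|u(T)\|_{H^s}\ge K .
\]
\end{theorem}

No arithmetic condition is placed on $c$. The statement is false for $s=0$, by conservation of mass. It is also false for $s=1$, since \eqref{energy} gives $\|u(t)\|_{H^1}\lesssim\|u_0\|_{H^1}$ for data $(u_0,0,0)$ of small mass. When $s>1$, nearly all of the kinetic energy of our solution ends up in a single Fourier mode, whose frequency is as large a multiple of the initial frequencies as we please (Remark \ref{energyremark}).

A solution on $\T^2$ is also a solution on $\T^d$ for $d\ge3$, so we have the following consequence.

\begin{corollary}[Instability of the zero solution]
Let $d\ge2$, $c>0$, $s>0$ and $s\ne1$. For the Zakharov system on $\T^d$, every neighborhood of the origin in $H^s\times H^{s-1}\times H^{s-2}$ contains a set of smooth data with global solutions whose orbits have unbounded union.
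\end{corollary}

The solution in Theorem \ref{main} depends on $K$. We do not prove that a single orbit is unbounded.

We now describe earlier work. The local theory of \eqref{zak} on tori of dimension at least two is due to Kishimoto \cite{Ki}. Polynomial upper bounds for higher Sobolev norms were proved by Colliander and Staffilani \cite{CS} on $\R^2$, and by Erdo\u gan and Tzirakis \cite{ET} on the circle. Kishimoto and Maeda \cite{KM} constructed solutions on $\T^2$ which blow up, but these have large mass. To our knowledge, it was not known for any fixed $c$ whether small periodic solutions can undergo arbitrarily large growth.

Much more is known for the cubic Schr\"odinger equation on $\T^2$. Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} proved the analog of Theorem \ref{main} for $s>1$. Their result was made quantitative in \cite{GK}. It was extended to other nonlinearities in \cite{GHP}, to irrational tori in \cite{GG}, and to equations with a potential in \cite{BGL}. Unbounded orbits were found for related equations in \cite{H,HPTV}, and recently by Chen \cite{Chen} for the cubic equation itself. The system \eqref{zak} tends to the focusing cubic equation as $c\to\infty$ \cite{SW}. This limit could at best give growth for $c$ above a threshold depending on $\delta$ and $K$. For fixed $c$, high frequency waves travel much faster than sound, and we are in the opposite regime.

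Two difficulties arise in this supersonic regime. First, two modes $k,k'$ interact with strength
\begin{equation}\label{kernelintro}
\frac{|k-k'|^2}{(|k|^2-|k'|^2)^2}.
\end{equation}
For the cubic equation the corresponding strength is constant. Each mode then shifts the frequencies of all the others by the same amount, and \cite{CKSTT} removes these shifts by a change of gauge. With the kernel \eqref{kernelintro} the shifts differ from mode to mode, and they detune the resonances which are supposed to carry the energy. A related obstruction for Hartree, wave and beam equations is discussed in \cite{GGMP}. Second, \eqref{zak} has quadratic interactions, which lose derivatives and act much faster than the cascade. They can be exactly resonant. For example, when $c=1$ and $j\geq1$, the modes $k=(j,l)$ and $k'=(1-j,l)$ satisfy $|k|^2-|k'|^2=c|k-k'|$.

In outline, the proof goes as follows. We place the frequencies in a coset of a sparse lattice, which eliminates every quadratic resonance involving an excited mode. The excited modes are of three kinds. There is a binary \emph{tree}, in which two orthogonal frequencies merge into their sum. There is a \emph{pump}, a mode of large amplitude close to the origin, which completes each such triple to a resonant rectangle. Finally, each node $k$ of the tree has a \emph{tuning mode}, whose length is very close to $|k|$. Since \eqref{kernelintro} is singular at $|k'|=|k|$, a tuning mode of negligible amplitude can shift the frequency of its node by a prescribed positive amount. We choose these amounts so as to restore all the resonances simultaneously. The tree then obeys a finite dyadic model, which sends all of its energy to the root.

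We use three techniques from \cite{CKSTT}: truncation to a finite set closed under resonant rectangles, the generic choice of rational points on circles, and a final dilation of the frequencies. Cascades along rectangles with a vertex at the origin appear in \cite{CKSTT} and in the work of Carles and Faou \cite{CF}. The dyadic model is that of Desnyansky and Novikov \cite{DN} and of Katz and Pavlovi\'c \cite{KP}. Our error estimate applies Shatah's normal form method \cite{Sh} to an energy rather than to the equation, as in \cite{HITW}.

Section \ref{outline} states three ingredients and deduces Theorem \ref{main} from them. They are proved in Sections \ref{cascade}, \ref{construction} and \ref{approximation}. Section \ref{appendix} is an appendix on global regularity.

\section{Outline and Proof of the Main Theorem}\label{outline}

\subsection{Preliminary Reductions: The Supersonic Scaling}

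Let $L=D^{-1}\Z^2$ for a positive integer $D$, and let $\theta\in\Q^2$. Fix a positive multiple $D'$ of $D$ with $D'\theta\in\Z^2$. For a positive multiple $\lambda$ of $D'$ we write
\begin{equation}\label{scaling}
u(t,x)=c^{-1}\lambda^2U(\lambda^2t,\lambda x),\qquad n(t,x)=\lambda^2N(\lambda^2t,\lambda x),\qquad \eps:=c/\lambda,
\end{equation}
with $U,N$ defined on the fixed torus $\R^2/(2\pi D'\Z)^2$. Then \eqref{zak} becomes
\begin{equation}\label{zakeps}
i\partial_tU+\Delta U=NU,\qquad \partial_t^2N-\eps^2\Delta N=\Delta|U|^2 .
\end{equation}
We consider only solutions for which
\begin{equation}\label{spectrum}
U\text{ has frequencies in }\theta+L,\qquad N,\partial_tN\text{ have frequencies in }L\setminus\{0\}.
\end{equation}
This condition is preserved by the flow. Indeed, it says that $N,\partial_tN$ have mean zero and that the solution is fixed by the symmetries
\[
(U,N)\mapsto\big(e^{-2\pi iD\theta\cdot j}U(\cdot+2\pi Dj),\ N(\cdot+2\pi Dj)\big),\qquad j\in\Z^2,
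\]
and smooth solutions are unique.

\subsection{The Resonant System}

We call a finite set $S\subset\theta+L$
\begin{itemize}
\item \emph{closed} if $k_1-k_2+k_3\in S$ whenever $k_1,k_2,k_3\in S$ and $(k_1-k_2)\cdot(k_3-k_2)=0$;
\item \emph{isolated} if $|k'|\ne|k|$ whenever $k\in S$, $k'\in\theta+L$ and $k'\ne k$.
\end{itemize}
The first definition is explained by the identity
\begin{equation}\label{Omega}
|k_1|^2-|k_2|^2+|k_3|^2-|k_1-k_2+k_3|^2=-2(k_1-k_2)\cdot(k_3-k_2).
\end{equation}
The second can hold only if $\theta\neq0$, unless $S\subset\{0\}$. This is the reason for working in a coset.

Write $e_k:=e^{i(k\cdot x-|k|^2t)}$. For $k\ne k'$ put
\begin{equation}\label{kernel}
\kappa_\eps(k,k'):=\frac{|k-k'|^2}{(|k|^2-|k'|^2)^2-\eps^2|k-k'|^2},
\end{equation}
and put $\kappa_\eps(k,k):=0$. Then
\begin{equation}\label{response}
(\partial_t^2-\eps^2\Delta)\big(\kappa_\eps(k,k')e_k\overline{e_{k'}}\big)=\Delta(e_k\overline{e_{k'}}).
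\end{equation}
If $S$ is isolated, then $\kappa_\eps=\kappa_0+O(\eps^2)$ on $S\times S$. Substituting the response \eqref{response} into the Schr\"odinger equation, and keeping the terms for which \eqref{Omega} vanishes, leads to the \emph{resonant system}
\begin{equation}\label{res}
i\,b_k'=\sum_{\substack{k_1,k_2,k_3\in S,\ k_1-k_2+k_3=k\\ (k_1-k_2)\cdot(k_3-k_2)=0}}\kappa_0(k_1,k_2)\,b_{k_1}\overline{b_{k_2}}\,b_{k_3},\qquad k\in S .
\end{equation}

\subsection{First Ingredient: The Frequency Set $S$}

Fix $J\ge1$. Let $\cT$ be the set of words $v$ in the letters $0,1$ of length $|v|\le J$. The empty word $\emptyset$ is the \emph{root}, and the words of length $J$ are the \emph{leaves}. A \emph{tree} is a family of nonzero vectors $(k_v)_{v\in\cT}$ in $\Q^2$ with
\[
k_\emptyset=(1,0),\qquad k_{v0}+k_{v1}=k_v,\qquad k_{v0}\cdot k_{v1}=0\qquad(|v|<J).
\]
Thus $\mathcal R_v:=\{0,k_{v0},k_v,k_{v1}\}$ is a rectangle, and
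\begin{equation}\label{pyth}
|k_{v0}|^2+|k_{v1}|^2=|k_v|^2 .
\end{equation}
The tree is \emph{$\eta$-balanced} if $|k_{v0}|^2/|k_v|^2$ is within $\eta$ of $1/2$ for all $|v|<J$.

A finite list of points of $\Q^2$ which includes $0$ and the $k_v$ is \emph{admissible} if its points have pairwise different lengths, and every right triangle with vertices in the list has all three vertices in one $\mathcal R_v$.

\begin{proposition}[The frequency set]\label{set}
\
\begin{enumerate}
\item[(a)] For all $J\geq1$ and $\eta>0$ there is an $\eta$-balanced tree such that $\{0\}\cup\{k_v\}$ is admissible.
\item[(b)] Fix such a tree, and let $\eta'>0$. There are points $h_v\in\Q^2$ with $|h_v|\le2$ and numbers $0<y_v<\eta'$, indexed by $v\in\cT$, a lattice $L=D^{-1}\Z^2$, and a vector $\theta\in\Q^2$ with $|\theta|<\eta'$, with the following properties.

The list $\Sigma:=\{0\}\cup\{k_v\}\cup\{h_v\}$ is admissible and lies in $L$. The set $S:=\theta+\Sigma$ is isolated. The function
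\[
\omega(k):=\kappa_0(k,\theta)+\sum_{v\in\cT}y_v\,\kappa_0(k,\theta+h_v)
\]
satisfies the tuning condition
\begin{equation}\label{tuning}
\omega(\theta+k_{v0})+\omega(\theta+k_{v1})=\omega(\theta+k_v)+\omega(\theta)\qquad(|v|<J).
\end{equation}
\end{enumerate}
\end{proposition}

Right angles are invariant under translation, so the admissibility of $\Sigma$ makes $S$ closed. The pump is the mode $\theta$, and the tuning modes are the $\theta+h_v$. We abbreviate
\[
b_p:=b_\theta,\qquad b_v:=b_{\theta+k_v},\qquad \tilde b_v:=b_{\theta+h_v}.
\]

\subsection{Second Ingredient: Cascade along the Tree}

\begin{proposition}[Cascade]\label{dyn}
For all $J\geq1$ and $\gamma>0$ there is $\eta_0>0$ with the following property. For each tree as in Proposition \ref{set}(a) with $\eta\le\eta_0$, there are $M,T_0,\eta_0'>0$ such that, for each $S$ as in Proposition \ref{set}(b) with $\eta'\le\eta'_0$, the solution of \eqref{res} with data
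\begin{equation}\label{data}
b_p(0)=M,\qquad \tilde b_v(0)=M\sqrt{y_v},\qquad b_v(0)=\begin{cases}i&\text{if }|v|=J,\\0&\text{if }|v|<J,\end{cases}
\end{equation}
exists on $[0,T_0]$ and satisfies
\[
\big||b_\emptyset(T_0)|-1\big|<\gamma,\qquad |b_v(T_0)|<\gamma\quad(v\ne\emptyset),
\]
together with $|b_p(T_0)|\le2M$ and $|\tilde b_v(T_0)|=M\sqrt{y_v}$.
\end{proposition}

The order of the choices matters. The pump amplitude $M$ is fixed before the tuning modes and $\theta$, so all of these auxiliary modes can be made invisible in $H^s$.

\subsection{Third Ingredient: The Approximation Lemma}

\begin{lemma}[Approximation]\label{approx}
Let $S\subset\theta+L$ be finite, closed and isolated, and let $b$ solve \eqref{res} on $[0,T_0]$. There are $c_0,C_0>0$, depending only on these objects, such that the following holds whenever
\[
0<\eps\le c_0,\qquad 0<\alpha\le c_0\eps^2 .
\]
If $(U,N)$ is a smooth solution of \eqref{zakeps}, \eqref{spectrum} on $[0,T_0/\alpha^2]$ with
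\[
U(0)=\alpha\sum_{k\in S}b_k(0)e^{ik\cdot x},\qquad N(0)=\partial_tN(0)=0,
\]
then
\[
\Big\|U(t)-\alpha\sum_{k\in S}b_k(\alpha^2t)e_k\Big\|_{H^1}\le C_0\,\alpha\eps^2\qquad(0\le t\le T_0/\alpha^2).
\]
\end{lemma}

\subsection{The Choice of Scale and the Proof of Theorem \ref{main}}

Write
\[
|b|_s^2:=\sum_{k\in S}|k|^{2s}|b_k|^2 .
\]
Choose $J$ with $2^{J|s-1|}\ge 64K^2/\delta^2$, and apply Propositions \ref{set} and \ref{dyn}. As $\eta\to0$ we have $|k_v|^2\to2^{-|v|}$. At the times $0$ and $T_0$, the pump and the tuning modes contribute at most
\[
4M^2(\eta')^{2s}+2^{J+1}3^{2s}M^2\eta'
\]
to $|b|_s^2$, provided $\eta'\le1$. We take $\gamma$ small, then $\eta$ small, and finally $\eta'$ small. Since there are $2^J$ leaves, this gives
\begin{equation}\label{ratio}
\tfrac12\le\frac{|b(0)|_s^2}{2^{J(1-s)}}\le2,\qquad \tfrac12\le|b(T_0)|_s^2\le2 .
\end{equation}
If $s<1$, we replace $b(t)$ by $\overline{b(T_0-t)}$, which also solves \eqref{res}. In both cases we obtain a solution with
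\[
|b(T_0)|_s\ge\frac{4K}{\delta}\,|b(0)|_s>0 .
\]

Now $S$, $L$ and $b$ are fixed. Let $\lambda\to\infty$ along the multiples of $D'$, and set
\[
A:=\frac{\delta}{2|b(0)|_s},\qquad \alpha:=cA\lambda^{-2-s},\qquad u_0:=A\lambda^{-s}\sum_{k\in S}b_k(0)e^{i\lambda k\cdot x}.
\]
Then $\|u_0\|_{H^s}\to\delta/2$ and $\|u_0\|_{L^2}\to0$. For large $\lambda$, the solution of \eqref{zak} with data $(u_0,0,0)$ is therefore global and smooth, by Lemma \ref{global}. Under \eqref{scaling} it has the data required in Lemma \ref{approx}. Moreover,
\[
\eps=c/\lambda\to0,\qquad \alpha/\eps^2=c^{-1}A\lambda^{-s}\to0,
\]
so that lemma applies. At time $T:=T_0/(\alpha\lambda)^2$ it shows that, for each $k\in S$, the Fourier coefficient of $u$ at $\lambda k$ has modulus
\[
A\lambda^{-s}\big(|b_k(T_0)|+O(\eps^2)\big).
\]
Hence
\[
\liminf_{\lambda\to\infty}\|u(T)\|_{H^s}\ge A|b(T_0)|_s\ge2K .
\]
Any sufficiently large $\lambda$ gives the solution claimed in Theorem \ref{main}. \qed

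\begin{remark}\label{energyremark}
Let $s>1$. The computation leading to \eqref{ratio} applies equally with exponent $1$, and Lemma \ref{approx} controls the error in $H^1$. So, apart from a fraction that can be made as small as we wish, $\|\nabla u\|_{L^2}^2$ is carried at time $0$ by frequencies of length close to $2^{-J/2}\lambda$, and at time $T$ by the single frequency $\lambda(\theta+k_\emptyset)$, of length close to $\lambda$.
\end{remark}

\section{Cascade along the Tree}\label{cascade}

Here we prove Proposition \ref{dyn}. For $v\ne\emptyset$, let $v^-$ be the word $v$ with its last letter deleted, and let $v^*$ be the word $v$ with its last letter changed. In the equations below, a term is omitted if it involves a word that does not exist in $\cT$.

\subsection{Removing the Frequency Shifts}

Consider the terms of \eqref{res}. Those with $k_1=k_2$ vanish. Those with $k_3=k_2$ add up to $\sigma_kb_k$, where
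\[
\sigma_k:=\sum_{k'\in S}\kappa_0(k,k')|b_{k'}|^2
\]
is real. By admissibility, every other term comes from a rectangle $\theta+\mathcal R_v$.

The kernel $\kappa_0$ is symmetric. By \eqref{Omega}, it takes the same value on opposite sides of a rectangle. Hence all four vertices of $\theta+\mathcal R_v$ see the same coupling constant
\[
g_v:=\kappa_0(\theta+k_{v0},\theta)+\kappa_0(\theta+k_{v1},\theta).
\]

The tuning modes belong to no rectangle, so each $|\tilde b_v|$ is constant and equal to $M\sqrt{y_v}$. Define
\[
\beta_p:=e^{iM^2\omega(\theta)t}b_p,\qquad \beta_v:=e^{iM^2\omega(\theta+k_v)t}b_v .
\]
By \eqref{tuning}, these phases cancel in every rectangle term. Writing $\kappa_{vp}:=\kappa_0(\theta+k_v,\theta)$ and $\kappa_{vv'}:=\kappa_0(\theta+k_v,\theta+k_{v'})$, we arrive at
\begin{equation}\label{gauged}
\begin{aligned}
i\beta_p'&=\Big(\sum_v\kappa_{vp}|\beta_v|^2\Big)\beta_p+\sum_{|v|<J}g_v\beta_{v0}\beta_{v1}\overline{\beta_v},\\
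i\beta_v'&=\Big(\kappa_{vp}\big(|\beta_p|^2-M^2\big)+\sum_{v'}\kappa_{vv'}|\beta_{v'}|^2\Big)\beta_v\\
&\qquad+g_v\overline{\beta_p}\,\beta_{v0}\beta_{v1}+g_{v^-}\beta_p\,\beta_{v^-}\overline{\beta_{v^*}} .
\end{aligned}
\end{equation}
This system does not involve the $h_v$ or the $y_v$. Its coefficients are continuous in $\theta$ near $\theta=0$, because the $k_v$ have distinct nonzero lengths. It therefore suffices to find $M$ and $T_0$ for which the solution of \eqref{gauged} with $\theta=0$ satisfies the required inequalities strictly. For $\theta=0$ we have
\begin{equation}\label{gv}
g_v=|k_{v0}|^{-2}+|k_{v1}|^{-2}.
\end{equation}

\subsection{The Limit of a Large Pump}

The rectangle $\mathcal R_v$ contributes
\[
2g_v\Im\big(\beta_{v0}\beta_{v1}\overline{\beta_p\beta_v}\big)
\]
to the derivatives of $|\beta_p|^2$ and $|\beta_v|^2$. It contributes the opposite amount to those of $|\beta_{v0}|^2$ and $|\beta_{v1}|^2$. Using \eqref{pyth}, we see that
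\[
|\beta_p|^2+\sum_v|\beta_v|^2\qquad\text{and}\qquad\sum_v|k_v|^2|\beta_v|^2
\]
are conserved. So the solution is global, and for all time
\[
\beta_v=O(1),\qquad |\beta_p|^2-M^2=O(1),
\]
with constants depending on the tree but not on $M\ge1$. The first equation in \eqref{gauged} now gives $\beta_p'=O(M)$. For any fixed $\tau_0$ it follows that $\beta_p=M+O(1)$ on $[0,\tau_0/M]$.

Thus, for $0\le\tau\le\tau_0$, the functions $\beta_v(\tau/M)$ solve the system
\begin{equation}\label{threewave}
i\frac{dz_v}{d\tau}=g_vz_{v0}z_{v1}+g_{v^-}z_{v^-}\overline{z_{v^*}}
\end{equation}
up to an error $O(1/M)$. By Gronwall's inequality they converge uniformly on $[0,\tau_0]$, as $M\to\infty$, to the solution of \eqref{threewave} with the same data.

\subsection{The Dyadic Model}

As $\eta\to0$, the constants \eqref{gv} tend to $G_{|v|}$, where $G_j:=2^{j+2}$. With these limiting constants, the solution of \eqref{threewave} is $z_v=i\,r_{|v|}$, where the real functions $r_0,\dots,r_J$ solve
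\begin{equation}\label{dyadic}
r_j'=G_jr_{j+1}^2-G_{j-1}r_{j-1}r_j,\qquad r_{-1}=r_{J+1}=0,
\end{equation}
with $r_J(0)=1$ and $r_j(0)=0$ for $j<J$.

\begin{lemma}\label{dyadiclemma}
As $\tau\to\infty$, we have $r_0\to1$ and $r_j\to0$ for $1\le j\le J$.
\end{lemma}

\begin{proof}
The sum $\sum_jr_j^2=1$ is conserved. Hence the $r_j$ and their first two derivatives are bounded. Since $r_0'=G_0r_1^2$, we have $r_0\ge0$ and $\int_0^\infty r_1^2<\infty$. As $r_1$ is Lipschitz, it tends to $0$.

Suppose that $r_j\to0$ for some $1\le j<J$. Then $r_j'\to0$, because $r_j''$ is bounded, and \eqref{dyadic} gives $r_{j+1}\to0$. By induction $r_j\to0$ for all $j\geq1$, and the conservation law gives $r_0\to1$.
\end{proof}

We can now choose the parameters. Take $\tau_0$ so that $(r_0,\dots,r_J)(\tau_0)$ is within $\gamma/3$ of $(1,0,\dots,0)$. Take $\eta_0$ so that, for every $\eta_0$-balanced tree, the solution of \eqref{threewave} satisfies $|z_v(\tau_0)-ir_{|v|}(\tau_0)|<\gamma/3$ for all $v$. Given the tree, take $M$ so large that, for $\theta=0$ and $T_0:=\tau_0/M$,
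\[
|\beta_v(T_0)-z_v(\tau_0)|<\gamma/3\quad\text{for all }v,\qquad |\beta_p(T_0)|<2M .
\]
Continuity in $\theta$ then provides $\eta_0'$. This proves Proposition \ref{dyn}.

\section{Construction of the Frequency Set $S$}\label{construction}

We turn to Proposition \ref{set}.

\subsection{The Tree}

Start with the list $\{0,k_\emptyset\}$ and split one node at a time. Suppose that the current list $\Sigma'$ is admissible with respect to the rectangles built so far. Let $v$ be a node with $|v|<J$ which is present but has not yet been split.

Let $\mathcal C$ be the circle with diameter $[0,k_v]$. Then
\begin{equation}\label{circle}
\mathcal C\cap\Sigma'=\{0,k_v\}.
\end{equation}
Indeed, a third point would form a right triangle with hypotenuse $[0,k_v]$. This segment would then be a diagonal of an existing rectangle, and that rectangle could only be $\mathcal R_v$.

For $x\in\mathcal C$, let $x':=k_v-x$ be the opposite point. We claim that for all but finitely many $x$, the list stays admissible when we add $k_{v0}:=x$ and $k_{v1}:=x'$. There are three things to check.
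\begin{itemize}
\item \emph{Lengths.} Each value of $|x|$ or of $|x'|$ occurs for at most two $x\in\mathcal C$, and so does the equality $|x|=|x'|$.
\item \emph{Triangles with one new vertex.} To form a right triangle with $a,a'\in\Sigma'$, the new vertex must lie on one of two lines or on the circle with diameter $[a,a']$. Each of these meets $\mathcal C$ in at most two points, unless the circle is $\mathcal C$ itself. In that case $\{a,a'\}=\{0,k_v\}$ by \eqref{circle}, and the triangle lies in $\mathcal R_v$.
\item \emph{Triangles $x,x',a$ with $a\in\Sigma'$.} If the right angle is at $a$, then $a\in\mathcal C$, and the triangle lies in $\mathcal R_v$ by \eqref{circle}. If it is at $x$ or $x'$, then the tangent to $\mathcal C$ at that vertex passes through $a$. This happens for only finitely many $x$.
\end{itemize}
The orthogonal projections of $k_v$ onto lines through $0$ of rational slope are rational points, and they are dense in $\mathcal C$. So we may take $x$ rational, outside the finite exceptional set, and with $|x|^2/|k_v|^2$ within $\eta$ of $1/2$. This proves part (a).

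\subsection{The Tuning Modes}

A single point can be added to an admissible list provided it avoids finitely many lines and circles. Adding points one at a time, we can therefore choose rational $h_v$, as close to $-k_v$ as we like, such that $\Sigma$ is admissible.

For small $\theta$, consider the linear equations
\begin{equation}\label{linear}
\omega(\theta+k_v)-\omega(\theta)=\Theta|k_v|^2\quad(v\in\cT),\qquad \Theta:=2\max_v|k_v|^{-4},
\end{equation}
for the unknowns $y_v$. By \eqref{pyth}, they imply \eqref{tuning}. When $\theta=0$ they read
\begin{equation}\label{linearzero}
\sum_{v'\in\cT}\big(\kappa_0(k_v,h_{v'})-\kappa_0(0,h_{v'})\big)y_{v'}=f_v,\qquad f_v:=\Theta|k_v|^2-|k_v|^{-2}>0 .
\end{equation}

Let each $h_v$ approach $-k_v$. Then
\[
\kappa_0(k_v,h_v)=\frac{|k_v-h_v|^2}{(|k_v|^2-|h_v|^2)^2}\to+\infty .
\]
All the other values of $\kappa_0$ in \eqref{linearzero} stay bounded, because the $k_v$ have distinct nonzero lengths. So in the unknowns $\kappa_0(k_v,h_v)y_v$, the matrix of \eqref{linearzero} tends to the identity. Consequently the system is invertible, and
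\[
y_v=\frac{f_v+o(1)}{\kappa_0(k_v,h_v)} .
\]
Fix the $h_v$ so that $|h_v|\le2$ and $0<y_v<\eta'$. By continuity, \eqref{linear} still has a solution with $0<y_v<\eta'$ for all sufficiently small $\theta$.

\subsection{The Shift}

Let $D$ be a common denominator for $\Sigma$, and put $L=D^{-1}\Z^2$. The set $\theta+\Sigma$ fails to be isolated exactly when
\[
2\theta\cdot(k-k')=|k'|^2-|k|^2\qquad\text{for some }k\in\Sigma,\ k'\in L\setminus\{k\}.
\]
For $|\theta|\le1$ this forces $|k'|\le4$. Hence only finitely many lines in the unit disc are excluded. Any sufficiently small rational $\theta$ off these lines completes the proof of part (b).

\section{Proof of the Approximation Lemma}\label{approximation}

In this section, implicit constants depend only on $S,L,b,T_0$. They do not depend on $c_0$, which is taken small at the end. We use $\alpha\le\eps^2\le1$ freely, and $\|\cdot\|$ denotes the $L^2$ norm.

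\subsection{The Approximate Solution}

Let $b^\eps$ solve \eqref{res} with $\kappa_\eps$ in place of $\kappa_0$, and with $b^\eps(0)=b(0)$. For small $\eps$ it exists on $[0,T_0]$, and $b^\eps-b=O(\eps^2)$ there. With $b^\eps$ evaluated at $\alpha^2t$, define
\begin{align*}
U_1&:=\alpha\sum_{k\in S}b^\eps_ke_k,\qquad\qquad
N_a:=\alpha^2\sum_{k_1,k_2\in S}\kappa_\eps(k_1,k_2)\,b^\eps_{k_1}\overline{b^\eps_{k_2}}\,e_{k_1}\overline{e_{k_2}},\\
U_3&:=-\alpha^3\sum_{\substack{k_1,k_2,k_3\in S\\(k_1-k_2)\cdot(k_3-k_2)\ne0}}\frac{\kappa_\eps(k_1,k_2)\,b^\eps_{k_1}\overline{b^\eps_{k_2}}\,b^\eps_{k_3}}{2(k_1-k_2)\cdot(k_3-k_2)}\,e_{k_1}\overline{e_{k_2}}\,e_{k_3},
\end{align*}
and $U_a:=U_1+U_3$.

Since $S$ is closed, $(i\partial_t+\Delta)U_1$ equals the resonant part of $N_aU_1$. By \eqref{Omega}, $(i\partial_t+\Delta)U_3$ equals the rest of $N_aU_1$, up to $O(\alpha^5)$. Using also \eqref{response}, we find
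\begin{equation}\label{residual}
(i\partial_t+\Delta)U_a-N_aU_a=\rho_1,\qquad (\partial_t^2-\eps^2\Delta)N_a-\Delta|U_a|^2=\Delta\rho_2 .
\end{equation}
Here $\rho_1,\rho_2$ are trigonometric polynomials in $x$ with frequencies in a fixed finite set, $\rho_2$ is real, and
\[
\rho_1,\ \partial_t\rho_1=O(\alpha^5),\qquad \rho_2=O(\alpha^4).
\]

Write $U=U_a+w$ and $N=N_a+m$. Then $m$ has mean zero. Let $\phi:=\Delta^{-1}\partial_tm$, also of mean zero. The errors obey
\begin{align}
i\partial_tw+\Delta w&=F:=N_aw+mU_a+mw-\rho_1,\label{weq}\\
\partial_t^2m-\eps^2\Delta m&=\Delta P,\qquad P:=2\Re(\overline{U_a}w)+|w|^2-\rho_2.\label{meq}
\end{align}
We measure them by
\[
X^2:=\|w\|_{H^1}^2+\eps^2\|m\|^2+\|\nabla\phi\|^2 .
\]
Initially $X(0)\lesssim\alpha^2$. We shall show that
\begin{equation}\label{goal}
X(t)\lesssim\alpha^2\qquad(0\le t\le T_0/\alpha^2).
\end{equation}
This implies the lemma, because $U_3=O(\alpha^3)$, $b^\eps-b=O(\eps^2)$ and $\alpha^2\le\alpha\eps^2$.

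By a continuity argument, it is enough to prove \eqref{goal} on an interval starting at $0$ on which
\begin{equation}\label{boot}
X\le\alpha\eps^2 .
\end{equation}
Indeed, $\alpha^2\le c_0\alpha\eps^2$, so \eqref{goal} improves \eqref{boot} when $c_0$ is small.

We call a quantity \emph{acceptable} if it is $O(\alpha^2X^2+\alpha^4X)$. By \eqref{boot} and the embedding $H^1\subset L^4$,
\begin{equation}\label{basic}
\|m\|\le X/\eps,\qquad \|P\|\lesssim\alpha X+\alpha^4 .
\end{equation}

\subsection{The Relative Energy}

Set
\begin{multline*}
E:=\int|\nabla w|^2+|w|^2+N_a|w|^2+m\big(2\Re(\overline{U_a}w)+|w|^2\big)\\
+\frac{\eps^2}2m^2+\frac12|\nabla\phi|^2-2\Re(\rho_1\overline w)\,dx .
\end{multline*}
By \eqref{weq}, the variational derivative of $E-\|w\|^2$ with respect to $\overline w$ is $i\partial_tw$. So the motion of $w$ does not contribute to the derivative of $E-\|w\|^2$. By \eqref{meq}, the function $\partial_t\phi-\eps^2m-P$ is constant in $x$. So the motion of $m$ and $\phi$ contributes
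\[
\int(\eps^2m+P+\rho_2)\partial_tm-\partial_t\phi\,\partial_tm\,dx=-\int\nabla\rho_2\cdot\nabla\phi\,dx .
\]
Finally,
\[
\frac d{dt}\|w\|^2=2\Im\int(mU_a-\rho_1)\overline w\,dx .
\]
Adding the explicit time dependence of $E$, we obtain
\[
\frac{dE}{dt}=2\Re\int m\overline w\,(\partial_tU_a-iU_a)\,dx+\text{acceptable}.
\]

Write $U_1=\sum_{k\in S}u_k(t)e^{ik\cdot x}$, so that
\begin{equation}\label{uk}
u_k=O(\alpha),\qquad \dot u_k=-i|k|^2u_k+O(\alpha^3).
\end{equation}
Since $\alpha^3\|m\|\|w\|$ is acceptable,
\begin{equation}\label{dE}
\frac{dE}{dt}=B+\text{acceptable},\qquad B:=2\Im\sum_{k\in S}\sum_{q\in L\setminus\{0\}}(1+|k|^2)\,u_km_q\overline{w_{k+q}} .
\end{equation}
The term $B$ can be as large as $\alpha\eps^{-1}X^2$, which is too much for a time interval of length $\alpha^{-2}$. We remove it with two corrections.

\subsection{The First Correction}

For $k\in S$ and $q\in L\setminus\{0\}$, put
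\[
\tau_{k,q}:=|k|^2-|k+q|^2 .
\]
This is nonzero because $S$ is isolated, and $\tau_{k,q}/|q|^2\to-1$ as $|q|\to\infty$. Hence $|\tau_{k,q}|\sim|q|^2$ uniformly. For small $\eps$ we may therefore define
\[
a_{k,q}:=\frac{1+|k|^2}{\tau_{k,q}^2-\eps^2|q|^2},\qquad \zeta_{k,q}:=i\tau_{k,q}m_q+\dot m_q .
\]
The numbers $a_{k,q}$ are real, and $\dot m_q=-|q|^2\phi_q$. We have
\begin{equation}\label{azeta}
|a_{k,q}|\lesssim|q|^{-4},\qquad |a_{k,q}\zeta_{k,q}|\lesssim|q|^{-2}(|m_q|+|\phi_q|),\qquad \sum_q|a_{k,q}\zeta_{k,q}|\lesssim X/\eps ,
\end{equation}
the last bound by Cauchy--Schwarz. Define
\[
C:=2\Im\sum_{k,q}a_{k,q}\zeta_{k,q}u_k\overline{w_{k+q}},\qquad\text{so that}\qquad |C|\lesssim\alpha\eps^{-1}X^2 .
\]

Equation \eqref{meq} says that
\begin{equation}\label{mdd}
\ddot m_q=-\eps^2|q|^2m_q-|q|^2P_q .
\end{equation}
Together with \eqref{weq} and \eqref{uk}, this gives
\begin{multline*}
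\frac d{dt}\big(\zeta_{k,q}u_k\overline{w_{k+q}}\big)=(\tau_{k,q}^2-\eps^2|q|^2)\,m_qu_k\overline{w_{k+q}}-|q|^2P_qu_k\overline{w_{k+q}}\\
+i\zeta_{k,q}u_k\overline{F_{k+q}}+O\big(\alpha^3|\zeta_{k,q}||w_{k+q}|\big).
\end{multline*}
We multiply by $a_{k,q}$, sum, and take twice the imaginary part. The first term yields $B$. The second is $O(\alpha\|P\|X)$ and the fourth is $O(\alpha^3\eps^{-1}X^2)$, and both are acceptable.

In the third term we split $F=mU_1+F'$. Every Fourier coefficient of $F'$ is bounded by
\[
\|F'\|_{L^1}\lesssim\alpha^2X+\alpha^3\eps^{-1}X+\eps^{-1}X^2+\alpha^5\lesssim\alpha\eps X+\alpha^5,
\]
where we used \eqref{boot}. By \eqref{azeta}, the contribution of $F'$ is $O(\alpha\eps^{-1}X\|F'\|_{L^1})$, which is acceptable. We conclude that
\begin{equation}\label{dC}
\frac{dC}{dt}=B+Q+\text{acceptable},\qquad Q:=2\Re\sum_{k,l\in S}\sum_{q}a_{k,q}\zeta_{k,q}\,u_k\overline{u_l}\,\overline{m_{q+k-l}} .
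\end{equation}

\subsection{The Second Correction}

The term $Q$ is of size $\alpha^2\eps^{-2}X^2$, so it is not yet acceptable.

\begin{lemma}\label{second}
We have $Q=\frac{dR}{dt}+\text{acceptable}$, where $|R|\lesssim\alpha^2\eps^{-2}X^2$.
\end{lemma}

\begin{proof}
Call an expression \emph{removable} if it has the form just stated. Note that $\alpha^4\eps^{-2}X^2$ is acceptable.

First take the terms with $l=k$. Since $a_{k,q}$ and $\tau_{k,q}$ are real, they add up to
\[
\sum_{k,q}a_{k,q}|u_k|^2\frac d{dt}|m_q|^2=\frac d{dt}\sum_{k,q}a_{k,q}|u_k|^2|m_q|^2+O(\alpha^4\|m\|^2).
\]
This is removable.

Now fix $l\ne k$. Put $Y:=u_k\overline{u_l}$ and $\Omega:=|k|^2-|l|^2$, which is nonzero since $S$ is isolated. By \eqref{uk},
\[
Y=O(\alpha^2),\qquad \dot Y=-i\Omega Y+O(\alpha^4).
\]
Write $q':=q+k-l$. We may assume $q'\ne0$, and then $|q'|\sim|q|$. For time-independent coefficients $\mu_q=O(|q|^{-2})$, define
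\[
I(f,g):=Y\sum_q\mu_qf_q\overline{g_{q'}} .
\]
By \eqref{azeta}, the terms of $Q$ with these $k,l$ are real parts of expressions of the types $I(m,m)$ and $I(\dot m,m)$. Integration by parts in time gives
\begin{multline}\label{ibp}
I(f,g)=\frac i\Omega\frac d{dt}I(f,g)-\frac i\Omega\big(I(\dot f,g)+I(f,\dot g)\big)\\
+O\Big(\alpha^4\sum_q|q|^{-2}|f_q||g_{q'}|\Big).
\end{multline}

If $(f,g)$ is $(m,m)$, $(\dot m,m)$ or $(m,\dot m)$, then
\[
\sum_q|q|^{-2}|f_q||g_{q'}|\lesssim\eps^{-2}X^2 .
\]
In these three cases the first and last terms on the right of \eqref{ibp} are therefore removable. Furthermore,
\[
|I(\dot m,\dot m)|\lesssim\alpha^2\|\nabla\phi\|^2\le\alpha^2X^2,
\]
and by \eqref{mdd} and \eqref{basic},
\[
|I(\ddot m,m)|+|I(m,\ddot m)|\lesssim\alpha^2\big(\eps^2\|m\|+\|P\|\big)\|m\|\lesssim\alpha^2X^2+\alpha^5X .
\]
These bounds are acceptable. Hence \eqref{ibp} shows that $I(\dot m,m)$ and $I(m,\dot m)$ are removable. One more application of \eqref{ibp} shows that $I(m,m)$ is removable.
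\end{proof}

\subsection{Conclusion of the Proof}

Let $\mathcal E:=E-C+R+\alpha^4$. By \eqref{dE}, \eqref{dC} and Lemma \ref{second},
\[
\Big|\frac{d\mathcal E}{dt}\Big|\lesssim\alpha^2X^2+\alpha^4X\lesssim\alpha^2(X^2+\alpha^4).
\]
On the other hand, by \eqref{boot} and the bounds on $C$ and $R$,
\[
\mathcal E=\|w\|_{H^1}^2+\tfrac12\eps^2\|m\|^2+\tfrac12\|\nabla\phi\|^2+\alpha^4+O\big(\alpha\eps^{-1}X^2+\alpha^5X\big).
\]
For small $c_0$ it follows that
\[
\tfrac14(X^2+\alpha^4)\le\mathcal E\le2(X^2+\alpha^4).
\]
Gronwall's inequality gives $\mathcal E(t)\lesssim\mathcal E(0)\lesssim\alpha^4$ for $t\le T_0/\alpha^2$. This is \eqref{goal}, and Lemma \ref{approx} is proved.

\section{Appendix: Solutions of Small Mass Stay Smooth}\label{appendix}

The following fact is standard. On $\R^2$ it is due to Added and Added \cite{AA}, and we recall their argument in the periodic setting. We use the theorem of Kishimoto \cite{Ki} that, for every $c>0$ and $\sigma\ge1$, the system \eqref{zak} on $\T^2$ is locally well-posed in $H^\sigma\times H^{\sigma-1}\times H^{\sigma-2}$.

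\begin{lemma}\label{global}
If the data are smooth, $n_0$ and $n_1$ have mean zero, and $\|u_0\|_{L^2}$ is sufficiently small, then \eqref{zak} has a unique global smooth solution.
\end{lemma}

\begin{proof}
By the local theory, it suffices to bound all Sobolev norms a priori on bounded time intervals. Constants below may depend on the data and on the interval.

We have
\[
\Big|\int n|u|^2\Big|\le\tfrac14\|n\|^2+C\|u\|^2\|u\|_{H^1}^2 .
\]
So for small mass, the conservation laws bound $\|u\|_{H^1}+\|n\|$. For integers $j\geq0$, let
\[
W_j:=1+\|\partial_tu\|_{H^j}^2+\|\nabla n\|_{H^j}^2+c^{-2}\|\partial_tn\|_{H^j}^2 .
\]
We use the equations
\[
\Delta u=nu-i\partial_tu,\qquad (i\partial_t+\Delta-n)\partial_tu=u\,\partial_tn .
\]

For $j=0$, the first equation gives $\|u\|_{H^2}^2\lesssim W_0$. Also $\|\Delta|u|^2\|\lesssim\|u\|_{L^\infty}\|u\|_{H^2}$. Hence
\[
W_0'\lesssim\|u\|_{L^\infty}W_0\lesssim W_0\sqrt{\log(2+W_0)},
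\]
by the Brezis--Gallou\"et inequality \cite{BG}. So $W_0$ is bounded, and with it $\|u\|_{H^2}$ and $\|u\|_{L^\infty}$.

For $j\ge1$, the first equation and interpolation give $\|u\|_{H^{j+2}}^2\lesssim W_j$. It follows that
\[
\|u\,\partial_tn\|_{H^j}+\|\Delta|u|^2\|_{H^j}\lesssim W_j^{1/2}.
\]
When we differentiate the equation for $\partial_tu$ at most $j$ times, the term in which no derivative falls on $n$ drops out of the energy estimate, because $n$ is real. The other terms are products $\partial^a\nabla n\,\partial^{a'}\partial_tu$ with $|a|+|a'|\le j-1$. We estimate both factors in $L^4$ and interpolate between $L^2$ and $H^j$. Since $W_0$ is bounded, the product is $O(W_j^{1/2})$ in $L^2$. Thus $W_j'\lesssim W_j$, and $W_j$ is bounded.
\end{proof}

\end{document}
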